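\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{mainlem}{Main Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\Lie}{\mathcal L}
\newcommand{\del}{\partial}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gr}{\operatorname{graph}}

\begin{document}

\title{Transcendental points of generalized complex structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A generalized complex structure is locally the product of a symplectic structure and a holomorphic Poisson structure. Bailey, who proved this, asked whether the Poisson factor can always be made polynomial. The answer is yes exactly when that factor has dimension at most two. Our main result is that the failure can be stable. In every even dimension from $22$ on, there is an open set of generalized complex structures on the ball, each of which has a point where it is equivalent neither to an algebraic structure nor to a piece of a closed generalized complex manifold. We also prove that local equivalence of polynomial structures is undecidable.
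\end{abstract}

\tableofcontents

\section{Introduction}

Complex and symplectic structures each have a single local model. It has constant coefficients, and it occurs on closed manifolds. The generalized complex structures of Hitchin \cite{Hitchin} and Gualtieri \cite{Gualtieri} include both, and they have many local models. One might still hope that after a small perturbation, as in the singularity theory of functions, only polynomial models are needed. We show that this is not so.

\begin{defn}
A \emph{generalized complex structure} on a $2n$-manifold is an orthogonal complex structure $J$ on $T\oplus T^*$ whose $\ii$-eigenbundle $L$ is closed under the bracket
$$[X+\xi,Y+\eta]=[X,Y]+\Lie_X\eta-\iota_Yd\xi.$$
Its \emph{type} at a point is the dimension of $L\cap T^*_\C$ there, and a point of type $n$ is a \emph{complex point}. Two structures are \emph{equivalent} if they differ by a diffeomorphism and a transformation $e^B:X+\xi\mapsto X+\xi+\iota_XB$, with $B$ a closed real $2$-form.
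\end{defn}

The bracket may also be twisted by a closed $3$-form. This makes no difference locally, and we allow it whenever we speak of closed manifolds.

\begin{example}
A holomorphic Poisson structure $\pi$ determines a generalized complex structure $J_\pi$, with eigenbundle $L_\pi=T_{0,1}\oplus\gr(\pi)$. Its complex points are the zeros of $\pi$.
\end{example}

Abouzaid and Boyarchenko \cite{AB} reduced the local theory to the study of complex points, by splitting off a symplectic factor. Complex points are described by two theorems.

\begin{thm}[Bailey \cite{Bailey}]\label{Bailey}
Near a complex point, a generalized complex structure is equivalent to $J_\pi$, for some holomorphic Poisson structure $\pi$ vanishing at that point.
\end{thm}

\begin{thm}[Bailey, Gualtieri \cite{BG}]\label{BG}
The germ $\pi$ is unique up to holomorphic isomorphism. The set of complex points is a complex analytic space, in such a way that each equivalence as above identifies it locally with the zero locus of $\pi$.
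\end{thm}

We call $\pi$ the \emph{holomorphic model} at the point. (For models along submanifolds, see \cite{BCL}.) What is left of the local classification is to understand these models, and Bailey \cite[\S1.1]{Bailey} asked whether each of them is polynomial in suitable coordinates. There are normal form theorems under various hypotheses \cite{Conn,DW,Lohrmann}; see also \cite{DZ}.

\begin{defn}
A holomorphic Poisson germ is \emph{algebraic} if it is isomorphic to a germ of a Poisson structure with regular coefficients on a smooth algebraic variety. Equivalently \cite{AM}, its coefficients in some coordinates are algebraic functions.
\end{defn}

For each $n\geq11$ we write down, in \eqref{model}, an explicit holomorphic Poisson structure $\pi_*$ on $\C^n$. Our main result is the following.

\begin{mainthm}
Let $n\geq11$, and let $J$ be a generalized complex structure on a closed ball about the origin in $\C^n$ which is close enough to $J_{\pi_*}$ in the $C^7$-norm. Then $J$ has an interior complex point $o$ with these properties.
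\begin{enumerate}
\item[(a)] The holomorphic model at $o$ is not isomorphic, even formally, to an algebraic germ.
\item[(b)] Near $o$, $J$ is not equivalent to any generalized complex structure whose coefficients are real-analytic algebraic functions.
\item[(c)] No neighbourhood of $o$ is equivalent to an open subset of a closed generalized complex manifold.
\end{enumerate}
The same holds, with $o=0$, for any $J$ which has the same $7$-jet at the origin as $J_{\pi_*}$.
\end{mainthm}

\begin{cor}
For $n\geq11$, there is a holomorphic Poisson structure on $\C^n$ which is not a uniform limit of polynomial Poisson structures on any neighbourhood of the origin.
\end{cor}

The proof is completed in Section \ref{conclusion}. Its core is a statement about formal power series, in which $x$ and $y$ are two of the coordinates on $\C^n$.

\begin{mainlem}
Let $\pi$ be a formal Poisson structure at $0\in\C^n$ whose $7$-jet is close enough to that of $\pi_*$. Suppose that the value of the vector field $\{y,\cdot\}$ at the origin is a multiple of $\del_x$. Then $\pi$ vanishes at the origin, and it is formally isomorphic to an admissible Poisson structure.
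\end{mainlem}

Admissible structures (Definition \ref{admissible}) have the same shape as $\pi_*$, with unknown functions of $x$ and $y$ as coefficients.

\begin{rem}
Non-algebraic germs are familiar elsewhere: Whitney \cite{Whitney} found them among hypersurfaces, and Genzmer and Teyssier \cite{GT} among foliations of the plane. In both settings, truncating a Taylor series gives polynomial approximations. Truncation does not preserve the Jacobi identity, and the Main Theorem shows that the error cannot always be repaired.
\end{rem}

\subsection{Polynomial models}

We prove two further results. The first settles Bailey's question, as it was posed, in every dimension.

\begin{thm}\label{threshold}
Every holomorphic Poisson germ on $\C^n$ is polynomial in some coordinates if and only if $n\leq2$. In particular, a generalized complex structure has a polynomial local model at every point of type at most two.
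\end{thm}

The positive half allows a non-reduced zero divisor. The negative half is a direct application of Whitney's example, and may have been noticed before. The second result says that the polynomial models have no effective classification either.

\begin{thm}\label{undecidable}
For some $n$, there is no algorithm for the following problem. Given polynomial Poisson structures $\pi$ and $\pi'$ on $\C^n$, with integer coefficients and vanishing at the origin, decide whether the germs of $J_\pi$ and $J_{\pi'}$ at the origin are equivalent.
\end{thm}

These are proved in Sections \ref{low} and \ref{hilbert}, independently of the Main Theorem.

\subsection{Plan of the proof}

\subsubsection*{A forced differential equation}
The structure $\pi_*$ vanishes on a surface, along which it has two scalar invariants, $e^x$ and $e^{\ii x}$. In Section \ref{homogeneous} we show that, for any admissible structure, the Jacobi identity forces one invariant to be a constant times a non-real power of the other. Non-reality is an open condition. In Section \ref{invariants} we show that such a relation is impossible on an algebraic variety or a compact complex space.

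\subsubsection*{Keeping the zero}
A zero of a Poisson structure survives perturbation if its isotropy Lie algebra has no second cohomology \cite{CF}. That criterion fails here: the linear part of $\pi_*$ can be deformed by $\del_x\wedge\del_y$, which removes all its zeros. In Section \ref{persistence} we use the variation of the invariants to exclude this. An invariant would have to be constant along the new symplectic leaf.

\subsubsection*{Returning to generalized complex structures}
In Section \ref{conclusion} we read off the holomorphic model, formally, from the Taylor series of $J$. No estimates for Theorem \ref{Bailey} are needed.

\subsection*{Scope of the method}
Linear parts of the kind we use, in which an abelian Lie algebra acts diagonally, were studied by Stolovitch \cite{Stolovitch}. The example was suggested by the dynamical Yang--Baxter equation \cite{EV}, in which a Jacobi identity likewise becomes a differential equation for coefficients. We do not claim that $11$ is optimal. Whether the Main Theorem has an analogue for $3\leq n\leq10$ is left open.

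\section{The model and its grading}\label{grading}

We name the coordinates on $\C^n$
$$x,\ y,\qquad z_1,z_2,z_3,\qquad p_1,q_1,r_1,\qquad p_2,q_2,r_2,\qquad s_1,\ldots,s_{n-11}.$$
The letters $u,u'$ stand for any coordinates other than $x$ and $y$. The index $i$ runs over $1,2$, and $j$ over $1,2,3$. Let $R=\C[[x,y]]$, let $(d_1,d_2,d_3)=(2,3,5)$, and let $m_j=z_j^{d_j}$.

Fix real numbers $\alpha_i,\beta_i,\gamma_k>15$ which, together with $1$, are linearly independent over $\Q$. We give $x$ and $y$ weight zero, and give the other coordinates the positive weights
\begin{gather*}
\lambda(z_1)=15,\quad\lambda(z_2)=10,\quad\lambda(z_3)=6,\quad\lambda(s_k)=\gamma_k,\\
\lambda(p_i)=\alpha_i,\quad\lambda(q_i)=\beta_i,\quad\lambda(r_i)=\alpha_i+\beta_i-30.
\end{gather*}
Thus each $m_j$ has weight $30$. Let $E=\sum_u\lambda(u)\,u\,\del_u$. The \emph{weight} of a monomial tensor is its eigenvalue for $\Lie_E$.

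\subsection{The Poisson structure $\pi_*$}

Let $\delta_i=p_i\del_{p_i}-q_i\del_{q_i}$, and put
\begin{align*}
\xi_1&=\del_x-\tfrac13z_2\del_{z_2}-\tfrac{\ii}{5}z_3\del_{z_3},& Q_1&=m_1+m_2+m_3,\\
\xi_2&=\del_x,& Q_2&=m_1+e^xm_2+e^{\ii x}m_3.
\end{align*}
Note that $\xi_1Q_2=\xi_2Q_1=0$. We define
\begin{equation}\label{model}
\pi_*=\del_y\wedge E+\sum_{i=1}^2\left(\xi_i\wedge\delta_i+r_iQ_i\,\del_{p_i}\wedge\del_{q_i}\right).
\end{equation}

\begin{lem}
$\pi_*$ is a Poisson structure of weight zero, and its vector field $\{y,\cdot\}$ is $E$.
\end{lem}
\begin{proof}
The six vector fields $\del_y,E,\xi_1,\xi_2,\delta_1,\delta_2$ commute. The bivector $b_i=r_iQ_i\del_{p_i}\wedge\del_{q_i}$ is invariant under all of them except $\xi_i$. The brackets between the $b_i$ vanish, since their coefficients contain no $p$ or $q$. The only remaining terms of $[\pi_*,\pi_*]$ are multiples of
$$\delta_i\wedge\Lie_{\xi_i}b_i=r_i(\xi_iQ_i)\,\delta_i\wedge\del_{p_i}\wedge\del_{q_i}=0.$$
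The formula for $\{y,\cdot\}$ is read off from \eqref{model}.
\end{proof}

\subsection{Tensors of weight zero}

\begin{lem}\label{shape}
The formal vector fields of weight zero are the $R$-linear combinations of $\del_x$, $\del_y$ and the $u\del_u$. The formal bivector fields of weight zero are those whose brackets have the form
\begin{equation}\label{form}
\begin{aligned}
\{x,y\}&=\varphi,\\
\{u,h\}&=v_u(h)\,u&&\text{for }h\in R,\\
\{p_i,q_i\}&=c_i\,p_iq_i+r_i\textstyle\sum_jf_{ij}m_j,\\
\{u,u'\}&=c_{uu'}\,uu'&&\text{for all other pairs},
\end{aligned}
\end{equation}
where $\varphi,c_i,f_{ij},c_{uu'}\in R$ and $v_u\in R\,\del_x+R\,\del_y$.
\end{lem}
\begin{proof}
Let $\mu$ be a square-free monomial of degree at most two in the $u$'s, and let $\mu'$ be a monomial in the $u$'s of the same weight. We must show that $\mu'=\mu$, unless $\mu=p_iq_i$ and $\mu'=r_im_j$.

Let $t_i$ be the exponent of $r_i$ in $\mu'/\mu$. By linear independence, $p_i$ and $q_i$ both have exponent $-t_i$ in $\mu'/\mu$, and the $s_k$ do not occur. If $w$ and $w'$ are the weights of the $z$-parts of $\mu$ and $\mu'$, then also
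$$w'=w+30(t_1+t_2),\qquad w\leq25.$$
Suppose that $\mu$ is neither $p_1q_1$ nor $p_2q_2$. Then $t_1,t_2\leq0$, so $w'\geq0$ forces $t_1=t_2=0$. Hence $w'=w<30$. The exponent of $z_j$ in $\mu'$ is therefore less than $d_j$, and it is determined by $w'$ modulo $d_j$. So $\mu'=\mu$.

If $\mu=p_1q_1$, then $t_2=0$ and $t_1$ is $0$ or $1$. In the first case $\mu'=\mu$. In the second, $\mu'$ is $r_1$ times a monomial in the $z_j$ of weight $30$. Each $z_j$ then has exponent divisible by $d_j$, so this monomial is one of the $m_j$. The case $\mu=p_2q_2$ is the same.
\end{proof}

When all the $f_{ij}$ are units, we put
$$F_j=\frac{f_{2j}\,f_{11}}{f_{21}\,f_{1j}}\in R.$$

\begin{defn}\label{admissible}
A formal bivector field of weight zero is \emph{admissible} if, at the origin,
\begin{itemize}
\item all the $f_{ij}$ and $v_u(y)$ are nonzero,
\item $v_{p_i}$ and $v_{q_i}$ are linearly independent, for each $i$, and
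\item $\del_x\log F_2\neq0$, and $\del_x\log F_3\,/\,\del_x\log F_2$ is not real.
\end{itemize}
\end{defn}

These are open conditions on the $7$-jet. They hold for $\pi_*$, where
$$v_{p_i}=-\del_x-\alpha_i\del_y,\quad v_{q_i}=\del_x-\beta_i\del_y,\quad F_2=e^x,\quad F_3=e^{\ii x}.$$

\section{The homogeneous case}\label{homogeneous}

We begin with an identity which does not assume the Poisson condition. We will use it once here, and once in Section \ref{persistence}.

\begin{lem}\label{identity}
Take a bivector field of the form \eqref{form} in which the $f_{ij}$ are units. For $h\in R$, let $f_{ij}A_{ij}(h)\in R$ be the coefficient of $r_im_j$ in
$$\{h,\{p_i,q_i\}\}+\{p_i,\{q_i,h\}\}+\{q_i,\{h,p_i\}\}.$$
Then
\begin{equation}\label{Aij}
A_{ij}(h)=\frac{\{h,f_{ij}\}}{f_{ij}}+\left(v_{p_i}+v_{q_i}-v_{r_i}-d_jv_{z_j}\right)(h),
\end{equation}
and consequently
\begin{equation}\label{obstruction}
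A_{22}(y)-A_{21}(y)-A_{12}(y)+A_{11}(y)=-\varphi\,\del_x\log F_2.
\end{equation}
\end{lem}
\begin{proof}
Modulo $R\,p_iq_i$, the second and third terms of the cyclic sum are $v_{q_i}(h)\{p_i,q_i\}$ and $v_{p_i}(h)\{p_i,q_i\}$. The first is
$$\sum_j\left(\{h,f_{ij}\}-f_{ij}\,(v_{r_i}+d_jv_{z_j})(h)\right)r_im_j.$$
This gives \eqref{Aij}. In the alternating sum the $v$'s cancel, leaving $\{y,F_2\}/F_2$.
\end{proof}

\begin{prop}\label{forced}
For an admissible Poisson structure, $\varphi=0$. The series $F_2$ and $F_3$ are algebraically independent over $\C$, and $dF_2\wedge dF_3=0$.
\end{prop}
\begin{proof}
All the $A_{ij}$ vanish. By \eqref{obstruction}, $\varphi=0$. By \eqref{Aij}, $d_jv_{z_j}$ is then independent of $j$. It follows that the functions
$$W_{ij}=\frac{f_{ij}m_j}{f_{i1}m_1}$$
Poisson-commute with $R$. Note that $F_j=W_{2j}/W_{1j}$.

Let $V_u=u^{-1}\{u,\cdot\}$, which restricts to $v_u$ on $R$. This is the Hamiltonian vector field of the closed form $du/u$. So it is a derivation of the bracket, and
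\begin{equation}\label{commutator}
[V_u,V_{u'}]=\{c_{uu'},\cdot\}
\end{equation}
unless $u,u'$ is one of the pairs $p_i,q_i$.

Suppose that $u$ is neither $p_i$ nor $q_i$. Then $V_up_i=cp_i$ and $V_uq_i=c'q_i$ with $c,c'\in R$, so
$$V_u\{p_i,q_i\}=\{cp_i,q_i\}+\{p_i,c'q_i\}\equiv(c+c')\{p_i,q_i\}\pmod{R\,p_iq_i}.$$
Now $V_u$ preserves $R\,p_iq_i$ and each $R\,r_im_j$. Hence it multiplies each term $f_{ij}r_im_j$ by the same factor $c+c'$. That is,
\begin{equation}\label{invariance}
V_uW_{ij}=0\qquad\text{for }u\neq p_i,q_i.
\end{equation}

Let $u$ be $p_1$ or $q_1$, and let $u'$ be $p_2$ or $q_2$. By \eqref{invariance}, $v_{u'}\log F_j=V_{u'}W_{2j}/W_{2j}$ and $V_uW_{2j}=0$. With \eqref{commutator}, this gives
$$v_uv_{u'}\log F_j=\frac{[V_u,V_{u'}]W_{2j}}{W_{2j}}=\frac{\{c_{uu'},W_{2j}\}}{W_{2j}}=0.$$
Since $v_{p_1},v_{q_1}$ is a frame, $v_{u'}\log F_j$ is constant. So the forms $d\log F_2$ and $d\log F_3$ have constant components in the frame $v_{p_2},v_{q_2}$.

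By \eqref{invariance} again, both forms annihilate $v_{r_1}$, which is nonzero at the origin. They are therefore proportional at the origin, and so everywhere:
$$d\log F_3=\kappa\,d\log F_2$$
for a constant $\kappa$, which is not real by admissibility. Put $\ell=\log(F_2/F_2(0))$, so that $d\ell\neq0$ at the origin. The monomial $F_2^aF_3^b$ is a nonzero multiple of $e^{(a+b\kappa)\ell}$. The exponents $a+b\kappa$ are distinct, so these monomials are linearly independent.
\end{proof}

\section{Proof of the Main Lemma}\label{persistence}

Write $\|\cdot\|_k$ for the largest modulus of a Taylor coefficient of degree at most $k$. By \emph{small} we mean tending to zero with $\|\pi-\pi_*\|_7$, and $C$ denotes various constants which are independent of $\pi$. Let $X=\{y,\cdot\}$. Then $\Lie_X\pi=0$, $Xy=0$, and $\|X-E\|_7$ is small.

\subsection{Normalizing $X$ to finite order}

Let $\mathcal V$ be the span of the monomial vector fields which have degree between $1$ and $7$, nonzero weight, and no $\del_y$-component. For small $\eta\in\mathcal V$, the map $\psi_\eta=\mathrm{Id}+\eta$ is a coordinate change which preserves the origin and the function $y$.

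The $\mathcal V$-component of $\psi_\eta^*X$ is a holomorphic function of $\eta$ and of the $7$-jet of $X$. It vanishes when $\eta=0$ and $X=E$. Its derivative in $\eta$ at that point is $\eta\mapsto[\eta,E]$, which is invertible on $\mathcal V$. By the implicit function theorem, we can make this component vanish with a small $\eta$.

We replace $\pi$ by $\psi_\eta^*\pi$. It is still true that $\|\pi-\pi_*\|_7$ is small and that $X=\{y,\cdot\}$. Now
$$X=c+X^0+(\text{terms of degree at least }8),$$
where $c$ is a constant vector, and $X^0$ has weight zero and vanishes at the origin. The vector $X(0)$ was a multiple of $\del_x$ before the change of coordinates, and $\eta$ is small. So
\begin{equation}\label{c bound}
\|c\|_0\leq2\,|\{x,y\}(0)|.
\end{equation}

\subsection{The constant term vanishes}

Write $\pi=\pi^0+\pi'$, where $\pi^0$ is the part of weight zero. It is admissible, though we do not yet know that it is Poisson.

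The equation $\Lie_X\pi=0$ gives $\Lie_{X^0}\pi=-\Lie_c\pi$ on the level of $6$-jets. The operator $\Lie_{X^0}$ acts on $6$-jets and preserves weights. On the sum of the nonzero weight spaces it is close to the invertible operator $\Lie_E$. Hence
\begin{equation}\label{off weight}
\|\pi'\|_6\leq C\,\|c\|_0.
\end{equation}

The weight zero part of $[\pi,\pi]=0$ says that $[\pi^0,\pi^0]$ is the weight zero part of $-[\pi',\pi']$. Therefore
$$\|[\pi^0,\pi^0]\|_5\leq C\,\|c\|_0^2.$$
Apply \eqref{obstruction} to $\pi^0$, and set $x=y=0$. The left side is a combination, with bounded coefficients, of Taylor coefficients of $[\pi^0,\pi^0]$ of degrees $3$ and $4$. On the right side, $\varphi(0)=\{x,y\}(0)$, and $\del_x\log F_2(0)$ is close to $1$. Together with \eqref{c bound}, we obtain
$$\|c\|_0\leq C\,\|c\|_0^2.$$
Since $c$ is small, $c=0$. Then $\varphi(0)=0$, and by \eqref{off weight} the $6$-jet of $\pi$ has weight zero. In particular, $\pi(0)=0$.

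\subsection{Normalizing to all orders}

The linear part of $\pi$ is a Lie algebra structure on the span of the coordinates. By \eqref{form}, $x$ and $y$ act diagonally on the $u$'s, and $[x,y]$ is a combination of $x$ and $y$. Thus $[x,y]$ acts as zero on $p_1$ and $q_1$. As $v_{p_1}$ and $v_{q_1}$ are independent at the origin, $[x,y]=0$. The linear part of $X$ is therefore
$$E'=\sum_u\lambda'(u)\,u\,\del_u,$$
with each $\lambda'(u)\in\C$ close to $\lambda(u)$.

By Lemma \ref{shape}, $X^0$ commutes with $E'$. The Poincar\'e--Dulac procedure, applied in degrees $8$ and above, gives a formal coordinate change after which $[E',X]=0$. This change is the identity up to degree $7$, and $\pi(0)=0$, so it does not alter the $7$-jet of $\pi$. On each space of jets of bivector fields, $\Lie_{E'}$ is now the semisimple part of $\Lie_X$. Hence $\Lie_{E'}\pi=0$.

Finally, any monomial bivector field killed by $\Lie_{E'}$ has weight zero. Indeed, the $\lambda(u)$ are positive, so the eigenvalue of $\Lie_{E'}$ on a monomial has positive real part once the degree in the $u$'s exceeds a fixed bound. The exponents of $x$ and $y$ do not affect the eigenvalue. This leaves finitely many cases, in each of which the eigenvalue is close to the weight.

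So $\pi$ has weight zero. It is admissible because its $7$-jet is close to that of $\pi_*$. This proves the Main Lemma. \qed

\section{Invariants of jets}\label{invariants}

The series $F_2$ and $F_3$ were defined in special formal coordinates. We now relate them to functions on the zero locus which do not depend on coordinates. We use two classical results.

\begin{thm}[Rosenlicht \cite{Rosenlicht}]\label{Rosenlicht}
If a complex algebraic group acts on an irreducible variety, then there is a dense invariant Zariski-open subset on which the orbits are separated by finitely many invariant regular functions.
\end{thm}

\begin{thm}[Thimm, Remmert; see \cite{Remmert}]\label{Remmert}
On a connected compact normal complex space, meromorphic functions whose differentials are everywhere linearly dependent are algebraically dependent.
\end{thm}

Let $\mathcal J$ be the space of $6$-jets of bivector fields vanishing at $0\in\C^n$. The connected algebraic group $G$ of $6$-jets of coordinate changes acts on it. Let $\mathcal J_0\subset\mathcal J$ be the set of jets of weight zero with all $f_{ij}(0)\neq0$. We have a regular map
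$$\Theta=(F_2(0),F_3(0)):\mathcal J_0\longrightarrow\C^2.$$

\begin{lem}\label{finite}
$\Theta$ takes finitely many values on the intersection of $\mathcal J_0$ with any $G$-orbit.
\end{lem}
\begin{proof}
The intersection is a locally closed algebraic set, so it suffices to show that $d\Theta$ kills its tangent vectors. A tangent vector at $\rho$ has weight zero, and equals $\Lie_\xi\rho$ for a vector field $\xi$ vanishing at the origin. Since $\rho$ has weight zero, we may replace $\xi$ by its weight zero part.

By Lemma \ref{shape}, the flow of $\xi$ then reparametrizes $(x,y)$, fixing the origin, and multiplies each $u$ by a unit of $R$. This multiplies $f_{ij}(0)$ by a factor depending only on $i$ and a factor depending only on $j$. So it preserves $\Theta$.
\end{proof}

\begin{prop}\label{no algebraic}
Let $\pi$ be a holomorphic Poisson germ which is formally isomorphic to an admissible Poisson structure. Then $\pi$ is not algebraic, and it is not the holomorphic model at a complex point of any closed generalized complex manifold.
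\end{prop}
\begin{proof}
In the admissible coordinates, $\varphi=0$ and the $v_u(y)$ are units. So the coefficients of $\pi$ generate the ideal of the $u$'s. The zero locus $Y$ of $\pi$ is therefore a germ of a smooth surface, with completed local ring $R$. Let $K$ be the fraction field of $R$.

\medskip\noindent\emph{Step 1: $F_2$ and $F_3$ are algebraic over a field of invariants.}
In any holomorphic coordinates, Taylor expansion at the points of $Y$ gives a holomorphic map $\tau:Y\to\mathcal J$. We also regard $\tau$ as a $K$-valued point of $\mathcal J$. Taylor expansion along $\{u=0\}$ in the admissible coordinates gives a $K$-valued point $\nu$ of $\mathcal J_0$, with $\Theta(\nu)=(F_2,F_3)$. Expanding the formal coordinate change along $Y$, we see that $\nu=g\cdot\tau$ for some $g\in G(K)$.

Let $\Sigma$ be the Zariski closure of $G\cdot\tau(Y)$. It is irreducible, and neither $\tau$ nor $\nu$ lies in a proper closed invariant subset of it. By Theorem \ref{Rosenlicht}, there are a dense invariant open set $\Sigma^\circ\subset\Sigma$ and a regular map $\Phi:\Sigma^\circ\to\C^N$ whose nonempty fibres are the orbits.

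Let $Z$ be the smallest closed complex subvariety of $\mathcal J_0\cap\Sigma^\circ$ containing $\nu$. It is irreducible, and evaluation at $\nu$ embeds $\C(Z)$ in $K$. By Lemma \ref{finite}, $\Theta$ takes finitely many values on each fibre of $\Phi|_Z$. So the components of $\Theta|_Z$ are algebraic over the field generated by those of $\Phi|_Z$. Since $\Phi(\nu)=\Phi(\tau)$, the series $F_2$ and $F_3$ are algebraic over the field generated by the components of $\Phi\circ\tau$.

\medskip\noindent\emph{Step 2: in either of the excluded cases, $\Phi\circ\tau$ extends meromorphically to a compact surface $\bar Y$.}
Suppose that $\pi$ is algebraic. Take regular functions as the coordinates. Then $\tau$ is a rational map on the component of the zero locus which contains $Y$. Let $\bar Y$ be a normal projective model of that component.

Suppose instead that $\pi$ is the model at a point of a closed manifold. By Theorem \ref{BG}, the complex points form a compact analytic space. Let $\bar Y$ be the normalization of its irreducible component containing $Y$. By the same theorem, each point of $\bar Y$ determines a $G$-orbit in $\mathcal J$, and these orbits are locally represented by holomorphic maps to $\mathcal J$. The condition that the orbit lie in $\Sigma$ is analytic and holds on $Y$, so it holds everywhere. The orbit lies in $\Sigma^\circ$ away from a proper analytic subset. As $\Phi$ is rational and invariant, its composites with the local representatives are meromorphic and agree on overlaps.

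\medskip\noindent\emph{Step 3: the contradiction.}
Let $\mathcal M\subset K$ be the field of meromorphic functions on $\bar Y$. By Theorem \ref{Remmert}, it has transcendence degree at most two. The series $F_2$ and $F_3$ are algebraic over $\mathcal M$, and they are algebraically independent by Proposition \ref{forced}. So the degree is exactly two, and every element of $\mathcal M$ is algebraic over $\C(F_2,F_3)$.

But $dF_2\wedge dF_3=0$. Hence any two elements of $\mathcal M$ have dependent differentials, on $Y$ and therefore on $\bar Y$. By Theorem \ref{Remmert}, the transcendence degree of $\mathcal M$ is at most one.
\end{proof}

\section{From the Main Lemma to the Main Theorem}\label{conclusion}

We use the description of deformations in \cite[\S5]{Gualtieri} and \cite[\S2]{Bailey}. On an open subset of $\C^n$, let $L_0=T_{0,1}\oplus T^*_{1,0}$. If the eigenbundle of $J$ is transverse to $\bar L_0$, then it equals $(1+\eps)L_0$, where
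$$\eps=\eps_1+\eps_2+\eps_3\in\Gamma\left(\wedge^2T_{1,0}\;\oplus\;(T_{1,0}\otimes T^*_{0,1})\;\oplus\;\wedge^2T^*_{0,1}\right).$$
For $J_\pi$ we have $\eps=\eps_1=\pi$. One component of the Maurer--Cartan equation is $[\eps_1,\eps_1]=0$.

Let $w$ be the standard coordinates, centred at a point $o$. Let $\hat\eps_o$ be the Taylor series of $\eps_1$ at $o$, with the variables $\bar w$ set equal to zero. The equation $[\eps_1,\eps_1]=0$ contains no derivatives in $\bar w$, so $\hat\eps_o$ is a formal Poisson structure in $w$.

\begin{lem}\label{slice}
If $\eps_1(o)=0$, then $o$ is a complex point, and its holomorphic model is formally isomorphic to $\hat\eps_o$.
\end{lem}
\begin{proof}
At $o$, the subspace $(1+\eps)T^*_{1,0}$ of $L$ consists of covectors, so the type is $n$. The projection of $L$ to $T_\C$ at $o$ is $(1+\eps_2)T_{0,1}$, which is a complement to $T_{1,0}$.

Pass to Taylor series, and treat $w$ and $\bar w$ as independent variables. Then $L$ becomes a formal Dirac structure on $\C^{2n}$. Recall that the pullback of a Dirac structure $D$ by a map $\chi$ is
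$$\{X+\chi^*\xi\;:\;\chi_*X+\xi\in D\}.$$
Let $S=\{\bar w=0\}$. The elements of $L$ whose vector part is tangent to $S$ are the $(1+\eps)\xi$ with $\xi\in T^*_{1,0}$. Since $T^*_{0,1}$ restricts to zero on $S$, the pullback of $L$ to $S$ is $\gr(\hat\eps_o)$.

Let $\pi$ be the holomorphic model. In its own coordinates, $L_\pi$ is the pullback of $\gr(\pi)$ by the projection onto the holomorphic variables. By Theorem \ref{Bailey}, therefore, $L$ is the transform by a closed $2$-form of the pullback of $\gr(\pi)$ by a formal submersion $\chi:\C^{2n}\to\C^n$. As $\pi(0)=0$, the kernel of $d\chi$ at $o$ is the projection of $L$ to $T_\C$. So $\chi|_S$ is a formal isomorphism. Using it to regard $\pi$ as a structure on $S$, we get
$$\gr(\hat\eps_o)=e^{d\beta}\gr(\pi)$$
for a formal $1$-form $\beta$ on $S$.

We finish with Moser's argument. Because $\pi(0)=0$, each $e^{t\,d\beta}\gr(\pi)$ is the graph of a formal Poisson structure $\pi_t$ vanishing at the origin. These satisfy $\dot\pi_t=\pm\Lie_{\pi_t(\beta)}\pi_t$, with a sign fixed by convention. The vector fields $\pi_t(\beta)$ vanish at the origin, so they integrate, jet by jet, to a formal isomorphism between $\pi_0=\pi$ and $\pi_1=\hat\eps_o$.
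\end{proof}

\begin{proof}[Proof of the Main Theorem]
If $J$ is $C^7$-close to $J_{\pi_*}$, then $\eps$ is defined, and $\eps_1$ is $C^7$-close to $\pi_*$. On the subspace $x=y=0$, the map
$$(u)_u\longmapsto\big(\eps_1(dy,du)\big)_u$$
is $C^1$-close to the linear isomorphism $(u)_u\mapsto(\lambda(u)u)_u$. So it has a zero $o$ close to the origin. If instead $J$ has the same $7$-jet as $J_{\pi_*}$, take $o=0$.

In either case, $\hat\eps_o$ satisfies the hypotheses of the Main Lemma. Hence $\eps_1(o)=0$, and $\hat\eps_o$ is formally isomorphic to an admissible Poisson structure. By Lemma \ref{slice}, $o$ is a complex point, and the same is true of its holomorphic model. Proposition \ref{no algebraic} applies to every holomorphic germ formally isomorphic to this model, and it gives (a) and (c).

For (b), suppose that $J$ is equivalent near $o$ to a structure $J'$ with real-analytic algebraic coefficients. After an affine change of coordinates and a constant $B$-transform, $J'$ agrees with the standard complex structure at the origin, which corresponds to $o$. Its deformation tensor $\eps'$ is a rational function of the coefficients of $J'$. So the coefficients of $\hat\eps'_0$ are convergent algebraic series. By Lemma \ref{slice}, this contradicts (a).
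\end{proof}

\section{The dimension threshold}\label{low}

Here we prove Theorem \ref{threshold}. In dimension one, every Poisson structure is zero.

\subsection{Dimension two}

Let $\pi=f\,\del_x\wedge\del_y$. We may assume that $f\not\equiv0$ and, by Darboux's theorem, that $f(0)=0$.

Let $h_1,\ldots,h_s$ be the distinct irreducible factors of $f$. Their product $h$ is reduced, so it has at worst an isolated critical point, and is finitely determined \cite[\S I.2.2]{GLS}. Let $\tilde h_i$ be a Taylor polynomial of $h_i$ of high degree. Then $h\circ\psi=\tilde h_1\cdots\tilde h_s$ for some coordinate change $\psi$. By unique factorization, each $h_i\circ\psi$ is a unit times one of these $s$ polynomials. So we may assume that
$$f=ag,\qquad\text{with $a$ a unit and $g$ a polynomial}.$$
After a linear change of coordinates, $g$ is a unit times a Weierstrass polynomial
$$W=\prod_j\big(y-y_j(x)\big)^{e_j},$$
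where the $y_j$ are distinct convergent Puiseux series and $y_j=O(x)$.

Let $a_N$ be the Taylor polynomial of $a$ of degree $N$. It suffices to show that, for large $N$, the forms
$$\Omega_0=\frac{dx\wedge dy}{ag}\qquad\text{and}\qquad\Omega_1=\frac{dx\wedge dy}{a_Ng}$$
are isomorphic. Their difference is $(r/W)\,dx\wedge dy$, where $r$ vanishes to order greater than $N$. By Weierstrass division and partial fractions, for small $x\neq0$,
$$\frac rW=q+\sum_j\sum_{k=1}^{e_j}\frac{c_{jk}(x)}{(y-y_j)^k},$$
with $q$ holomorphic. Each $c_{jk}$ is a Taylor coefficient in $y$, at $y=y_j$ and of order less than $e_j$, of $r/\prod_{l\neq j}(y-y_l)^{e_l}$. So it is a Puiseux series of order at least $N-C$, where $C$ depends only on $W$. Choose $N$ so that all $c_{jk}=O(x)$, and put
\begin{align*}
\beta={}&-\Big(\int_0^yq\,dy\Big)dx+\sum_j\Big(\int_0^xc_{j1}\,dx\Big)\frac{d(y-y_j)}{y-y_j}\\
&+\sum_j\sum_{k\geq2}\frac{c_{jk}\,dx}{(k-1)(y-y_j)^{k-1}}.
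\end{align*}
Then $d\beta=\Omega_1-\Omega_0$. Monodromy around $x=0$ permutes the summands, so $\beta$ is single-valued. The coefficients of $W\beta$ are holomorphic for $x\neq0$, are bounded, and tend to zero at the origin. So $W\beta$ is holomorphic and vanishes at the origin.

Let $\Omega_t=\Omega_0+t\,d\beta$. Since $r(0)=0$, each $W\Omega_t$ is a holomorphic volume form near the origin. The equation $\iota_{\eta_t}\Omega_t=-\beta$ therefore defines holomorphic vector fields $\eta_t$ which vanish at the origin. Their flow at time one pulls $\Omega_1$ back to $\Omega_0$. \qed

\subsection{Dimension three and above}

Let $p,q,x$ be three of the coordinates. We use Whitney's hypersurface \cite{Whitney} as the zero divisor of a Poisson structure:
$$\pi=pq\,(p-q)\big(p-(3+x)q\big)\big(p-4e^xq\big)\,\del_p\wedge\del_q.$$
The locus where $\pi$ vanishes to order five is $p=q=0$. At each of its points, the leading term of $\pi$ determines five distinct lines in the normal plane. If $\pi$ were polynomial in some coordinates, this locus would be an algebraic variety, and the cross-ratios of the lines would be algebraic functions on it. Two of the cross-ratios are $3+x$ and $4e^x$. They have dependent differentials but are algebraically independent, which is impossible for algebraic functions. \qed

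\section{The equivalence problem}\label{hilbert}

We first show that the classification of holomorphic models contains that of systems of $1$-forms. We then apply an idea of Denef and Lipshitz \cite{DL}, who encoded Diophantine equations in linear differential equations.

\subsection{From $1$-forms to Poisson structures}

\begin{defn}
A tuple $\theta=(\theta_1,\ldots,\theta_r)$ of nonzero holomorphic $1$-forms on a germ $Y=(\C^l,0)$ is \emph{faithful} if
\begin{itemize}
\item $\theta_1=\theta_2$, and this form is closed and does not vanish at the origin, and
\item at a generic point, no nonzero vector lies in the kernel of all the $\theta_a$ and $d\theta_a$.
\end{itemize}
\end{defn}

Let $N=Y\times\C$, with $s$ the last coordinate, and put $\omega_a=d(s^{a+1}\theta_a)$. Let $b_i$ be the coordinates on $N$, and $\rho_i$ the dual fibre coordinates on $T^*N$. Define
$$\sigma_0=\sum_i\del_{\rho_i}\wedge\del_{b_i},\qquad\sigma_a=\sum_{i<j}\omega_a(\del_{b_i},\del_{b_j})\,\del_{\rho_i}\wedge\del_{\rho_j}\quad(1\leq a\leq r).$$
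On $T^*N\times\C^{r+1}$, with extra coordinates $t_0,\ldots,t_r$, let
$$\pi_\theta=\sum_{a=0}^rt_a\sigma_a.$$
This vanishes at the origin. It is Poisson, because the only nontrivial Jacobi identities, those among the $\rho_i$, read $t_0\sum_{a\geq1}t_a\,d\omega_a=0$.

\begin{prop}\label{encoding}
Let $\theta$ and $\theta'$ be faithful $r$-tuples on $Y$. The germs $\pi_\theta$ and $\pi_{\theta'}$ are isomorphic if and only if there are an automorphism $\psi$ of $Y$ and nonzero constants $c_a$ with $\psi^*\theta'_a=c_a\theta_a$ for all $a$.
\end{prop}
\begin{proof}
Given $\psi$, take the cotangent lift of $\psi\times\mathrm{Id}$, and rescale the $t_a$.

For the converse, note first that the $\omega_a$ have no common kernel at a generic point. Indeed, for $v\in TY$ and $e\in\C$,
$$\iota_{v+e\del_s}\omega_a=s^a\big((a+1)\,e\,\theta_a-(a+1)\,\theta_a(v)\,ds+s\,\iota_vd\theta_a\big).$$
If these all vanish, then every $\theta_a(v)=0$. The case $a=1$ gives $e=0$, so every $\iota_vd\theta_a=0$, and $v=0$.

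Now take an isomorphism from $\pi_\theta$ to $\pi_{\theta'}$. Where $t_0\neq0$, both structures are nondegenerate along $T^*N$, so their Casimir functions are exactly the functions of $t$. The isomorphism therefore covers an automorphism of the $t$-space, and restricts at $t=0$ to an automorphism $\Psi$ of the germ of $T^*N$. Comparing terms of first order in $t$, we see that $\Psi$ carries the span of $\sigma_0,\ldots,\sigma_r$ to the span of $\sigma'_0,\ldots,\sigma'_r$.

The elements of the first span which vanish at the origin form the subspace $S=\langle\sigma_1,\ldots,\sigma_r\rangle$. So $\Psi_*S=S'$, and $\Psi_*\sigma_0$ is a nonzero multiple of $\sigma'_0$ modulo $S'$. The common Casimir functions of $S$ are the functions on $N$, because the $\omega_a$ have no common kernel. Thus $\Psi$ covers an automorphism $\psi_N$ of $N$.

For a function $f$ on $T^*N$, let $X_f$ be the projection to $TN$ of its Hamiltonian vector field for $\sigma_0$. Adding an element of $S$ to $\sigma_0$ does not change $X_f$, and
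$$\sigma_a(df,dg)=\omega_a(X_f,X_g)\qquad(a\geq1).$$
It follows that $\psi_N^*$ carries the span of the $\omega'_a$ to the span of the $\omega_a$.

The coefficients of the $\omega_a$ together generate the ideal $(s)$, and likewise for the $\omega'_a$. So $\psi_N^*s=hs$ for a unit $h$, and $\psi_N$ restricts to an automorphism $\psi$ of $Y$. Since $\omega_a$ and $\omega'_a$ vanish along $s=0$ to order exactly $a$,
$$\psi_N^*\omega'_a\in g_a\omega_a+\langle\omega_{a+1},\ldots,\omega_r\rangle$$
for a nonzero constant $g_a$. The terms of order $s^a$ give $h^{a+1}\psi^*\theta'_a=g_a\theta_a$ on $Y$. Comparing $a=1$ with $a=2$ shows that $h$ is constant on $Y$.
\end{proof}

\subsection{Proof of Theorem \ref{undecidable}}

By the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Matiyasevich}, there is an integer polynomial $U(e,k_1,\ldots,k_m)$ such that no algorithm decides, given $e\in\N$, whether $U(e,\cdot)$ has a zero in nonnegative integers. We may assume that no $U(e,\cdot)$ is the zero polynomial, by squaring $U$ and adding the square of a new variable. Let $d\geq1$ be the degree of $U$. Given $e$, put
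$$P(k)=U(e,\,k_1-d-1,\,\ldots,\,k_m-d-1).$$
The undecidable question is whether $P$ has an integer zero with all $k_i>d$.

The operator $D=P(x_1\del_{x_1},\ldots,x_m\del_{x_m})$ has order at most $d$, and $Dx^k=P(k)x^k$. Consider the equation
\begin{equation}\label{pde}
Df=\prod_{i=1}^m\frac{x_i^{d+1}}{1-x_i}=\sum_{k_1,\ldots,k_m>d}x^k.
\end{equation}
If $P$ has a zero with all $k_i>d$, then \eqref{pde} has no power series solution. Otherwise it has the solution $f=\sum_{k_i>d}x^k/P(k)$. This converges because $|P(k)|\geq1$, and its $d$-jet vanishes at the origin.

Let $Y$ be the germ at $0$ of the space of $d$-jets of functions on $\C^m$, with coordinates $x_i$ and $f_\alpha$ for $|\alpha|\leq d$. The operator $D$ is given by an integer polynomial $\hat D$ on $Y$, linear in the $f_\alpha$. For $\nu=0,1$, let
$$H_\nu=\hat D\prod_i(1-x_i)-\nu\prod_ix_i^{d+1}.$$
Let $\theta^\nu$ be the tuple consisting of
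$$dx_1,\ dx_1,\ dx_2,\ \ldots,\ dx_m,\qquad df_\alpha-\sum_if_{\alpha+1_i}\,dx_i\quad(|\alpha|<d),\qquad dH_\nu.$$
Both tuples are faithful, since the $dx_i$, the contact forms and their differentials already have no common kernel.

Suppose that \eqref{pde} is solvable, and let $f$ be the solution above. Translation by the $d$-jet of $f$ fixes the origin and pulls $\theta^1$ back to $\theta^0$.

Conversely, suppose that $\psi^*\theta^1_a=c_a\theta^0_a$ for all $a$. Then $\psi$ rescales each $x_i$ and each contact form, and $H_1\circ\psi$ is a constant multiple of $H_0$. The image of the zero section under $\psi$ is a graph over the $x$-space on which $H_1$ and the contact forms vanish. So it is the $d$-jet of a solution of \eqref{pde}.

By Proposition \ref{encoding} and Theorem \ref{BG}, the generalized complex structures defined by $\pi_{\theta^0}$ and $\pi_{\theta^1}$ are equivalent at the origin if and only if $U(e,\cdot)$ has no zero in nonnegative integers. These two Poisson structures have integer polynomial coefficients which are computable from $e$, and their dimension does not depend on $e$. \qed

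\begin{thebibliography}{99}

\bibitem{AB} M. Abouzaid and M. Boyarchenko, \emph{Local structure of generalized complex manifolds}, J. Symplectic Geom. 4 (2006), 43--62.

\bibitem{AM} M. Artin and B. Mazur, \emph{On periodic points}, Ann. of Math. 81 (1965), 82--99.

\bibitem{Bailey} M. Bailey, \emph{Local classification of generalized complex structures}, J. Differential Geom. 95 (2013), 1--37; arXiv:1201.4887.

\bibitem{BCL} M. Bailey, G. R. Cavalcanti and J. L. van der Leer Dur\'an, \emph{A neighbourhood theorem for submanifolds in generalized complex geometry}, arXiv:1906.12069.

\bibitem{BG} M. Bailey and M. Gualtieri, \emph{Local analytic geometry of generalized complex structures}, Bull. Lond. Math. Soc. 49 (2017), 307--319; arXiv:1403.6909.

\bibitem{Conn} J. F. Conn, \emph{Normal forms for analytic Poisson structures}, Ann. of Math. 119 (1984), 577--601.

\bibitem{CF} M. Crainic and R. L. Fernandes, \emph{Stability of symplectic leaves}, Invent. Math. 180 (2010), 481--533.

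\bibitem{DL} J. Denef and L. Lipshitz, \emph{Power series solutions of algebraic differential equations}, Math. Ann. 267 (1984), 213--238.

\bibitem{DW} J.-P. Dufour and A. Wade, \emph{Formes normales de structures de Poisson ayant un $1$-jet nul en un point}, J. Geom. Phys. 26 (1998), 79--96.

\bibitem{DZ} J.-P. Dufour and N. T. Zung, \emph{Poisson Structures and Their Normal Forms}, Birkh\"auser, 2005.

\bibitem{EV} P. Etingof and A. Varchenko, \emph{Geometry and classification of solutions of the classical dynamical Yang--Baxter equation}, Comm. Math. Phys. 192 (1998), 77--120.

\bibitem{GT} Y. Genzmer and L. Teyssier, \emph{Existence of non-algebraic singularities of differential equation}, J. Differential Equations 248 (2010), 1256--1267.

\bibitem{GLS} G.-M. Greuel, C. Lossen and E. Shustin, \emph{Introduction to Singularities and Deformations}, Springer, 2007.

\bibitem{Gualtieri} M. Gualtieri, \emph{Generalized complex geometry}, Ann. of Math. 174 (2011), 75--123.

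\bibitem{Hitchin} N. Hitchin, \emph{Generalized Calabi--Yau manifolds}, Q. J. Math. 54 (2003), 281--308.

\bibitem{Lohrmann} P. Lohrmann, \emph{Normalisation holomorphe de structures de Poisson}, Ergodic Theory Dynam. Systems 30 (2010).

\bibitem{Matiyasevich} Y. V. Matiyasevich, \emph{Hilbert's Tenth Problem}, MIT Press, 1993.

\bibitem{Remmert} R. Remmert, \emph{Meromorphe Funktionen in kompakten komplexen R\"aumen}, Math. Ann. 132 (1956), 277--288.

\bibitem{Rosenlicht} M. Rosenlicht, \emph{Some basic theorems on algebraic groups}, Amer. J. Math. 78 (1956), 401--443.

\bibitem{Stolovitch} L. Stolovitch, \emph{Sur les structures de Poisson singuli\`eres}, Ergodic Theory Dynam. Systems 24 (2004); arXiv:math/0402312.

\bibitem{Whitney} H. Whitney, \emph{Local properties of analytic varieties}, in Differential and Combinatorial Topology, Princeton Univ. Press, 1965, 205--244.

\end{thebibliography}

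\end{document}
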